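# Critical Behavior of Interacting Quantum Particles in Colored-Noise Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional interacting particles in a random potential whose spectrum vanishes with an exponent $\nu$ at the backscattering wave vector. Such a potential generates white noise even when it has no forward component. The predicted shift of the localization transition from the Luttinger parameter $K=3/2$ to $K=(3-\nu)/2$ is therefore only a crossover. For a speckle, the exponent of the localization length has a kink at $K=1/2$ and is regular at $K=1$. We then construct, order by order, compensated potentials for which a shifted transition survives, and we solve their renormalization group flow. The transition is of Kosterlitz–Thouless type only for $\nu<1$. For $\nu=1$ the stiffness vanishes continuously, as a square root. For $\nu$ slightly above 1, a finite-disorder fixed point takes over and the threshold moves to $K=2-\nu$.

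---

In one dimension, weak disorder localizes free particles, and interactions can either reinforce or destroy this localization. For white noise the competition is well understood. A Tomonaga–Luttinger liquid (TLL) is unstable when its Luttinger parameter $K$ is below $3/2$. The transition is of Kosterlitz–Thouless (KT) type, with a jump of the superfluid stiffness [1–4].

Spatial correlations can change this picture. The spectrum of an optical speckle ends at a wave vector $k_c$, which produces an effective mobility edge for free particles [5–7]. Quasiperiodic potentials [8] and hyperuniform couplings [9] modify the critical properties of quantum chains. Recently, Morpurgo, Sanchez-Palencia and Giamarchi [10] considered a TLL in a potential whose spectrum vanishes with an exponent $\nu$ at $2k_F$. They predicted a transition at $K^*=(3-\nu)/2$, that is $K^*=1$ for a speckle. They also noted that forward scattering may restore the value $3/2$ at very large scales. The nature of the new transition remained open: their bosonic renormalization group (RG) has the KT form, while their fermionic RG has a line of disordered fixed points.

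In this Letter, we determine when the shifted transition exists and what its critical behavior is. We first show that it is absent even in the model of Ref. [10] without forward scattering, and we obtain the localization length that replaces it. We then define a compensated disorder for which a transition survives to all orders of perturbation theory. Its RG equations differ from both sets of Ref. [10] and give three universality classes, for $\nu<1$, $\nu=1$ and $\nu>1$. Derivations are given in the Supplementary Material (SM).

We split the potential into forward and backward parts, $W=f+(b\,e^{2ik_Fx}+\mathrm{c.c.})$, and work at fixed density with $2k_F=k_c$. The bosonized Hamiltonian is [4]

$$
H=\int dx\left\{\frac{u}{2\pi}\Big[K(\nabla\theta)^2+\frac{(\nabla\phi)^2}{K}\Big]-\frac{f}{\pi}\nabla\phi+\frac{b\,e^{2i\phi}+\mathrm{h.c.}}{2\pi\alpha}\right\},\tag{1}
$$

where $u$ is the sound velocity and $\alpha$ a short-distance cutoff. The spectrum of $W$ is $W_0^2(1-|k|/k_c)^\nu$ for $|k|<k_c$, and its variance is $D\propto W_0^2$. Near $q=0$, the field $b$ thus has the spectrum

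$$
S(q)=W_0^2\,(|q|/k_c)^\nu\,\Theta(-q).\tag{2}
$$

We start from three ensembles: Gaussian colored disorder (GCD), speckle disorder (SD, with $\nu=1$), and filtered colored disorder (FCD). The FCD is a GCD with the components $|k|<2k_c/3$ removed. It has $f=0$, as in the model of Ref. [10].

We eliminate the Fourier components of $b$ in shells $|q|=\Lambda e^{-l}$, with $\Lambda\sim1/\alpha$. At second order this can be done in closed form (SM, Sec. A). The dimensionless disorder strength is

$$
\Delta(q)=\frac{K\chi(q)S(q)}{\pi u^2|q|},\qquad \chi(q)=\frac{\Gamma(2-K)}{\Gamma(K)}\Big(\frac{|q|\alpha}{2}\Big)^{2K-2},\tag{3}
$$

and the flow is

$$
\frac{dK}{dl}=-K(K-1)\Delta,\qquad \frac{d\ln u}{dl}=-(2-K)\Delta,\qquad \frac{d\Delta}{dl}=(3-\nu-2K)\Delta+O(\Delta^2).\tag{4}
$$

The last equation gives the value $K^*$ of Ref. [10]. The first contains a factor $K-1$, which is lost when the Bessel kernel of Refs. [8,10] is replaced by a window. The disorder drives $K$ toward 1 from both sides, as a nearly commensurate lattice does [11], and as found in quasiperiodic chains [12]. The coefficient responsible for KT scaling therefore vanishes at $\nu=1$ and changes sign for $\nu>1$.

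The same calculation shows that backscattering generates a forward field,

$$
f^{(2)}(x)=-\int\frac{dq\,dQ}{(2\pi)^2}\,\frac{\chi(q)}{uq}\;b_{q+Q/2}\,b^*_{q-Q/2}\,e^{iQx},\qquad |Q|\ll|q|.\tag{5}
$$

Its spectrum is strictly positive as $Q\to0$. Any such forward noise scrambles the phase of $b$ over a length $\xi_f$, given by

$$
\frac1{\xi_f}=\frac{2K^2W_0^2}{u^2}\quad\text{(GCD, SD)},\qquad \frac1{\xi_f}=\pi\int dq\,\Delta(q)^2\quad\text{(FCD)}.\tag{6}
$$

Hence $\xi_f\propto D^{-p}$, with $p=1$ for GCD and SD and $p=2$ for FCD. Beyond $\xi_f$, the backscattering is a white noise of strength (SM, Sec. B)

$$
D_{\rm eff}\simeq\frac{W_0^2\,(k_c\xi_f)^{-\nu}}{2\cos(\pi\nu/2)}\quad(\nu<1),\qquad D_{\rm eff}\simeq\frac{W_0^2\ln(k_c\xi_f)}{\pi k_c\xi_f}\quad(\nu=1).\tag{7}
$$

The weak-disorder transition is thus at $K=3/2$ in all three ensembles. For $0<\nu\le1$ and $D\to0$, the localization length is

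$$
\xi\propto\begin{cases}D^{-1/(3-\nu-2K)},&K<K_p,\\[2pt] D_{\rm eff}^{-1/(3-2K)},&K_p<K<3/2,\end{cases}\qquad K_p=\frac{3-\nu}{2}-\frac1{2p}.\tag{8}
$$

In the second line, the prefactor is that of a white noise of strength $D_{\rm eff}$.

For a speckle, Eq. (8) gives $\xi\propto[D^2\ln(1/D)]^{-1/(3-2K)}$ on the whole range $1/2<K<3/2$. This sharpens the estimate $D^{-2/(3-2K)}$ made in Ref. [10] for $K>1$, and shows that nothing singular happens at $K=1$. For FCD with $\nu=1$, we find $\xi\propto[D^3\ln(1/D)]^{-1/(3-2K)}$ for $3/4<K<3/2$.

A true transition below $K=3/2$ can nevertheless be recovered. Only two operators, $\nabla\phi$ and $e^{2i\phi}$, can carry a relevant white noise, and both couple directly to the applied potential. We can therefore subtract from the potential, realization by realization, the long-wavelength fields that it would generate. The first correction is $f=-f^{(2)}$. In the SM (Sec. C) we define the corrections at all orders and show that no relevant noise remains. We call the result compensated colored disorder (CCD). Its flow is the one that FCD follows below $\xi_f$, continued to all scales.

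For $\nu<1$, Eq. (4) then gives a KT transition at $K^*$. Near $\nu=1$ we also need the $\Delta^2$ term, because $\Delta$ and $K-1$ are of the same order on the critical line. We obtain this term from the fermionic model (SM, Sec. D). With $\delta=K-1$ and $\epsilon=1-\nu$, the complete quadratic flow is

$$
\frac{d\delta}{dl}=-\delta\Delta,\qquad \frac{d\Delta}{dl}=(\epsilon-2\delta+\Delta)\Delta,\qquad \frac{d\ln u}{dl}=-\Delta.\tag{9}
$$

The bosonic and fermionic calculations agree on all their common terms. The fermionic equations of Ref. [10] have the form of the first two equations without the $\Delta^2$ term. That term removes their line of fixed points: for free fermions and $\nu=1$, the disorder is marginally relevant.

Equations (9) can be solved exactly. Let $\delta_0$ and $\Delta_0$ be the initial values and $r=u(l)/u(0)$. Then $\delta=\delta_0r$ and

$$
\frac{dr}{dl}=-P(r),\qquad P(r)=\delta_0r^2-\epsilon r+\Delta_0-\delta_0+\epsilon .\tag{10}
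$$

The system is a TLL if the flow stops at a root $r_\infty>0$ of $P$. The stiffness, proportional to $uK$, is then multiplied by $r_\infty$, and the compressibility $K/\pi u$ by $1/r_\infty$. Beyond a critical disorder $\Delta_c$ there is no such root, and $\Delta$ reaches order one at the localization length. Table I gives the results, with $t=\Delta_0-\Delta_c$ (SM, Sec. E).

| | Critical disorder $\Delta_c$ | $r_\infty$ as $t\to0^-$ | $\ln(\xi/\alpha)$ as $t\to0^+$ |
|---|---|---|---|
| $\nu<1$ | $(K-K^*)^2/(K-1)$, for $K>K^*$ | $\epsilon/2\delta_0$ (jump) | $\pi/\sqrt{\delta_0t}$ |
| $\nu=1$ | $K-1$ | $\sqrt{-t/\delta_0}$ | $\pi/(2\sqrt{\delta_0t})$ |
| $\nu>1$ | $K+\nu-2$ | $-t/(\nu-1)$ | $\ln(1/t)/(\nu-1)$ |

*Table I. Transitions of the compensated disorder, at leading order in $K-1$ and $\nu-1$. Here $K$ is the bare Luttinger parameter.*

For $\nu=1$, the central case of Ref. [10], the stiffness has no jump. It vanishes as $(1-\Delta_0/\Delta_c)^{1/2}$, and the compressibility diverges with the opposite exponent. On the critical line, $\delta$, $\Delta$ and $u$ all decay as $1/l$. Higher orders of the RG do not change the exponent $1/2$.

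For $\nu>1$, the transition is controlled by the fixed point $\delta=0$, $\Delta=\nu-1$, where interactions are irrelevant. To leading order in $\nu-1$, the dynamical exponent is $z=\nu$ and $\xi\propto t^{-1/(\nu-1)}$. Related fixed points are known for free Dirac fermions with correlated disorder in higher dimensions [13]. The critical line meets $\Delta_0=0$ at

$$
K_c=2-\nu+O\big((\nu-1)^2\big),\tag{11}
$$

which lies below $(3-\nu)/2$. Between these two values the disorder is relevant at first. It then raises $K$, becomes irrelevant and dies out, without ever exceeding $\nu-1$.

We finally return to the uncompensated speckle, which is not Gaussian. Below $\xi_f$ and near $K=1$, it has an additional marginal coupling $\lambda$ (SM, Sec. F):

$$
\frac{d\Delta}{dl}=(8\lambda-2\delta)\Delta,\qquad \frac{d\lambda}{dl}=\frac\Delta2,\qquad \lambda(0)=\pm\sqrt{\Delta_0/2}.\tag{12}
$$

The upper sign is for blue detuning, which enhances backscattering, and the lower sign is for red. This coupling does not affect Eq. (8), because $\lambda\ln(k_c\xi_f)\to0$ at weak disorder. At $K=1$, Eqs. (7) and (12) reproduce three logarithmic coefficients of the exact fourth-order expansion of Ref. [6], with no adjustable parameter.

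At $K=1$, Eq. (8) also gives the local slope $-d\ln\xi/d\ln D=2-1/\ln(k_c\xi_f)$. This may account for the exponent close to $3/2$ observed numerically in Ref. [10], although logarithmic accuracy is too crude for a quantitative comparison.

In summary, the colored noises of Ref. [10] leave the transition at $K=3/2$, and their correlations appear instead in the scaling law (8). Compensated noise does shift the transition, and for $\nu\ge1$ it also changes its universality class. These results have the status of perturbative RG, in which runaway flow is identified with localization. We have not shown that the compensation series converges, and rare-region effects lie outside the method. Truncating the series generically gives Eq. (8) with $p=4,6,\dots$, so that $K_p$ approaches $K^*$. The first steps of this sequence could be programmed on a digital mirror device.

---

# Supplementary material

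## A. Second-order RG in bosonization

Let $\mathbf r=(x,u\tau)$. The clean action is $\int d^2r\,(\nabla\phi)^2/2\pi K$, and
$$G(\mathbf r)=\langle e^{2i\phi(\mathbf r)}e^{-2i\phi(0)}\rangle=(\alpha/|\mathbf r|)^{2K}$$
at large distance. We add a slow background $\phi_s$ and set $\mathbf p=2\nabla\phi_s$. The second cumulant of the backscattering term contributes to the action

$$
-\frac1{(2\pi\alpha u)^2}\int d^2r\,d^2r'\;b(x)b^*(x')\,G(\mathbf r-\mathbf r')\,e^{i\mathbf p\cdot(\mathbf r-\mathbf r')}.
$$

For a pair of modes $q\pm Q/2$ with $|Q|\ll|q|$, the integral over $\mathbf r-\mathbf r'$ gives the action density

$$
-\frac{b_{q+Q/2}\,b^*_{q-Q/2}\,e^{iQx}}{(2\pi\alpha u)^2}\,F(q+p_x,p_y).\tag{A1}
$$

Here $F$ is the Fourier transform of $G$:

$$
F(\mathbf k)=\pi\alpha^2\,\frac{\Gamma(1-K)}{\Gamma(K)}\Big(\frac{|\mathbf k|\alpha}2\Big)^{2K-2}+\text{cutoff-dependent terms}.
$$

For $K<2$, the first term dominates the derivatives of $F$ at $|q|\alpha\ll1$. The other terms only shift the initial parameters. At $\mathbf k=(q,0)$,

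$$
\partial_xF=-\frac{2\pi\alpha^2\chi}{q},\qquad \partial_y^2F=-\frac{2\pi\alpha^2\chi}{q^2},\qquad \partial_x^2F=(2K-3)\,\partial_y^2F .\tag{A2}
$$

These expressions are regular at $K=1$.

*Linear term in $\mathbf p$.* Comparing (A1) with the forward action density $-fp_x/2\pi u$ gives Eq. (5).

*Quadratic terms.* We average (A1) over one shell, whose weight is $S(q)|q|\,dl/2\pi$, and add the clean density $\mathbf p^2/8\pi K$. The result is

$$
\frac1{8\pi K}\Big\{[1+(2K-3)\Delta\,dl]\,p_x^2+[1+\Delta\,dl]\,p_y^2\Big\}.
$$

Thus $d\ln(u/K)/dl=(2K-3)\Delta$ and $d\ln(uK)/dl=-\Delta$, which give the first two of Eqs. (4). The third follows from $\Delta\propto|q|^{2K-3+\nu}$.

*Checks.* For white noise of strength $S$ at $K=3/2$, both signs of $q$ contribute and $dK/dl=-K^2\alpha S/\pi u^2$, as in Ref. [1]. One can also integrate Eq. (5) of Ref. [10] with its Bessel function retained, using

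$$
\int_0^\infty d\rho\,\rho^{3-2K}J_0(q\rho)=2^{3-2K}|q|^{2K-4}\,\frac{\Gamma(2-K)}{\Gamma(K-1)},
$$

with a convergence factor if $K\le5/4$. This gives the same correction to $K$ as Eq. (4), including the zero at $K=1$.

## B. Forward disorder and localization length

*Dephasing.* The shift $\phi\to\phi+(K/u)\int^xf$ removes $f$ exactly [1]. It replaces $b$ by $b\,e^{i\vartheta}$, with $\vartheta=(2K/u)\int^xf$. If the spectrum of $f$ tends to $S_f$ at small momentum, then $\vartheta$ is a Brownian motion at large scales, and

$$
\overline{e^{i[\vartheta(x)-\vartheta(0)]}}=e^{-|x|/\xi_f},\qquad \xi_f^{-1}=2K^2S_f/u^2 .
$$

For GCD and SD, $S_f=W_0^2$. For FCD, the mean of $f^{(2)}$ is absorbed in the chemical potential, and Wick's theorem gives

$$
S_f=\int\frac{dq}{2\pi}\Big(\frac{\chi S}{uq}\Big)^2=\frac{\pi u^2}{2K^2}\int dq\,\Delta(q)^2 .
$$

This yields Eq. (6). Let $y=3-\nu-2K$, so that $\Delta\propto D|q|^{-y}$. For $y<1/2$ the integral is dominated by $|q|\sim k_c$, and its prefactor depends on the cutoff. It cannot vanish, because the integrand is a square whose small-$q$ form is universal and nonzero.

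*White noise.* For GCD, $f$ and $b$ are independent. For FCD and SD, $\vartheta$ is dominated by Gaussian modes far from the spectral edge, which are independent of those forming the slow part of $b$. To leading order, the spectrum of $b\,e^{i\vartheta}$ at zero momentum is therefore

$$
D_{\rm eff}=\int\frac{dq}{2\pi}\,S(q)\,\frac{2\xi_f}{1+q^2\xi_f^2}.\tag{B1}
$$

For $\nu<1$, Eq. (7) follows from $\int_0^\infty dv\,v^\nu/(1+v^2)=\pi/[2\cos(\pi\nu/2)]$. For $\nu=1$, the integral is logarithmic between $1/\xi_f$ and $k_c$.

*Range of validity.* The calculation requires $\Delta\ll1$ down to $|q|=1/\xi_f$. Since $\Delta(1/\xi_f)\propto D^{1-py}$, the condition is $y<1/p$, that is $K>K_p$. In this range the other sources of white noise are smaller:

- Band curvature combines two momenta of order $k_c$ and contributes $O(D^2)$, with no logarithm. This process is absent for FCD, where no two momenta add up to $k_c$.
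- Three backscatterings in one shell contribute $O(S\Delta^2)\,dl$. The integrand is a power of $q$, so the integral is controlled by its ends, $D^3$ and $S\Delta^2|_{|q|=1/\xi_f}$. It acquires a logarithm only if $\nu=2y$, which requires $\nu<1$ or $p=1$. In every case it is $o(D_{\rm eff})$.

*Localization length.* Beyond $\xi_f$, the dimensionless variance of the noise grows as $e^{(3-2K)l}$. Its $n$th cumulant starts at the power $n/2$ of the variance and grows as $e^{(1+n-nK)l}$. When the variance reaches one, this cumulant is of order $e^{(1-n/2)l}$, which is negligible for $n>2$. The problem thus reduces to the Gaussian white noise of Ref. [1], which gives the second line of Eq. (8).

For $K<K_p$, $\Delta$ reaches one at the length $D^{-1/y}\ll D^{-p}$. At a shorter length $L$, the generated dephasing rate is of order $\Delta^2/L\ll1/L$, so it does not interrupt the growth. This gives the first line of Eq. (8).

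## C. Construction of the compensated disorder

We fix the relevant couplings in the infrared and the irrelevant ones in the ultraviolet, as in Polchinski's treatment of renormalizability [14]. Here the relevant couplings are random fields.

*Power counting.* Take one realization and lower a smooth cutoff in steps, $\Lambda_m=2^{-m}\Lambda$. All couplings are measured in units of the cutoff. For an operator of dimension $d$, one step multiplies a slowly varying coefficient by $2^{2-d}$. A short-range random coefficient of zero mean is also averaged over twice the length, so its root mean square is multiplied by $2^{3/2-d}$.

For $1/2<K<3/2$, particle conservation and time reversal allow only two operators with $d\le3/2$. They are $\nabla\phi$, with $d=1$, and $e^{\pm2i\phi}$, with $d=K$. We call their coefficients $h=(f,b)$. All other coefficients, denoted $R$, belong to operators with $d\ge\min(2,K+1)>3/2$.

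*Definition.* Let $\zeta$ be a Gaussian field with the spectrum (2). Step $m$ adds to $h$ a term $N_m$. This term is at least quadratic in the disorder and involves the couplings only within a distance of order $1/\Lambda_m$.

Expand $N_m$ in Wick-ordered powers of $\zeta$. The linear term rescales $\zeta$. Split the rest into a soft part $N_m^s$, with momenta $|Q|<\Lambda_m/8$, and a hard part. The CCD is

$$
h_0=(0,\zeta)-\sum_{m\ge0}2^{-(2-d)m}N_m^s ,\tag{C1}
$$

where the power of 2 stands for the product of the running rescaling factors. The order $j$ of $N_m$ involves $h_0$ only at orders below $j$. Equation (C1) therefore fixes $h_0$ recursively.

*Absence of relevant noise.* After $n$ steps, the terms with $m<n$ in (C1) have cancelled against the generated fields, and

$$
h_n=(0,\zeta_n)-\sum_{m\ge n}2^{-(2-d)(m-n)}N_m^s+\text{hard parts}.\tag{C2}
$$

Here $\zeta_n$ is the rescaled Gaussian field, of size $\sqrt{\Delta}$. Only the hard parts of the last few steps matter, since the older ones have momenta far above $\Lambda_n$.

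We argue by induction, at bounded running couplings. Suppose that below order $j$ the amplitudes and spectra of $h_n$ and $R_n$ are bounded uniformly in $n$. The terms generated at order $j$ are local polynomials in these fields, so they obey the same kind of bounds.

In (C2) they are summed toward the infrared, with weights $2^{-(2-d)(m-n)}$ for amplitudes and $2^{-(3-2d)(m-n)}$ for spectra. These sums converge because $d<3/2$. The random part of $R_n$ is summed over $m<n$ with weights $2^{-(d-3/2)(n-m)}$. This sum converges because $d>3/2$. The bounds thus hold at order $j$.

The only terms that accumulate are the rescaling of $\zeta$ and the uniform coefficients of $(\partial_x\phi)^2$ and $(\partial_\tau\phi)^2$. They define the flow of $\Delta$, $K$ and $u$.

*Effect on the quadratic flow.* Near $K=1$ we perform the steps in fermionic variables. At zero interaction, the quadratic part of $N_m$ has one momentum in the shell, so in $N_m^s$ both momenta are comparable. To renormalize a slow mode at relative order $\Delta$, a quadratic counterterm would need one fast and one slow momentum. A cubic counterterm would need an internal contraction, which Wick ordering excludes. The counterterms therefore leave Eqs. (9) unchanged. The restriction to soft, Wick-ordered counterterms is part of the definition of the CCD.

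## D. RG equations for weakly interacting fermions

With $\psi=(\psi_R,\psi_L)^T$, the Lagrangian is

$$
\mathcal L=\psi^\dagger(\partial_\tau-iu\sigma_z\partial_x+M)\psi+g\,\psi_R^\dagger\psi_L^\dagger\psi_L\psi_R,\qquad M=\begin{pmatrix}f&b\\b^*&f\end{pmatrix},
$$

and $\delta=-g/2\pi u$. Split $b=b_>+b_<$, with $b_>$ in the shell, and substitute

$$
\psi\to e^{A}\psi,\qquad A=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad a_q=-\frac{b_{>,q}}{uq}.
$$

Equation (3) at $K=1$ gives $\overline{|a|^2}=\Delta\,dl/2$, while $\overline{a^2}=0$. The four terms of $\mathcal L$ transform as follows.

1. Since $A$ anticommutes with $\sigma_z$, we have $e^A\sigma_ze^A=\sigma_z$. The spatial derivative keeps its coefficient, and the new term $-iu\sigma_z\partial_xA$ cancels $b_>$.
2. The product $\psi_L\psi_R$ is multiplied by $\det e^A=1$, so the interaction is unchanged.
3. The time derivative is multiplied by $e^{2A}$, whose average is $Z=1+\Delta\,dl$.
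4. To second order in $a$, the off-diagonal element of $e^AM_<e^A$ is $(1+|a|^2)b_<+a^2b_<^*+2af_<$. Its average is $(1+\Delta\,dl/2)\,b_<$.

The fast field alone also produces the diagonal term $\mathrm{Re}(a\,b_>^*)$, which is Eq. (5) at $K=1$. The soft fluctuations of $M$ are cancelled by the counterterms of Sec. C. The hard terms of order $a\,b_<$ could affect the linear flow of $b_<$ only by pairing with another term of order $a$. The only one left is $2A\partial_\tau$, and this pairing gives an irrelevant operator.

Rescaling $\psi$ by $Z^{-1/2}$, we obtain

$$
u\to\frac uZ,\qquad g\to\frac g{Z^2},\qquad \frac{b_<}u\to\Big(1+\frac{\Delta\,dl}2\Big)\frac{b_<}u .
$$

Hence $d\ln u/dl=-\Delta$ and $d\delta/dl=-\delta\Delta$, in agreement with Eq. (4). Since $\Delta\propto|b/u|^2$, its flow gains the term $+\Delta^2$. Adding the linear term $(\epsilon-2\delta)\Delta$ from Eq. (4) gives Eqs. (9).

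No other quadratic term is possible. Both flows vanish at $\Delta=0$, and $d\delta/dl$ vanishes at $\delta=0$ because free fermions remain free.

As a check, take $b$ real, as for random hopping at half filling. Then $a^2=-|a|^2$, and step 4 gives no renormalization of $b_<$. This is the exact result, since the zero-energy solutions then depend on $b$ only through $\int^xb$ (see, e.g., Ref. [9]).

## E. Solution of the flow

Set $ds=\Delta\,dl$, so that $r=e^{-s}$. Equations (9) become linear:

$$
\frac{d\delta}{ds}=-\delta,\qquad \frac{d}{ds}(\Delta-\delta+\epsilon)=\Delta-\delta+\epsilon .
$$

Thus $\delta=\delta_0r$ and $\Delta=\delta_0r-\epsilon+c/r=P(r)/r$, where $c=\Delta_0-\delta_0+\epsilon$. Equation (10) follows from $dr/dl=-r\Delta$.

We have $P(1)=\Delta_0>0$ and $P(0)=c$. If $c<0$, there is always a root in $(0,1)$. If $c>0$, there is one only when $0<\epsilon<2\delta_0$ and $\epsilon^2\ge4\delta_0c$. In the localized phase, $\ln(\xi/\alpha)=\int_0^1dr/P(r)+O(1)$.

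*Case $\nu<1$.* The transition occurs when the two roots merge, at $\Delta_c=(\delta_0-\epsilon/2)^2/\delta_0$. Then $P=\delta_0(r-\epsilon/2\delta_0)^2+t$, which gives the first row of Table I.

*Case $\nu=1$.* Here $\Delta_c=\delta_0$ and $P=\delta_0r^2+t$. For $t<0$ the root is $\sqrt{-t/\delta_0}$. For $t>0$ the integral equals $\arctan(\sqrt{\delta_0/t})/\sqrt{\delta_0t}$. For free fermions it reduces to $\ln(\xi/\alpha)\simeq1/\Delta_0$.

At higher orders both flows remain divisible by $\Delta$. In the variable $s$, the origin therefore remains a saddle with eigenvalues $\pm1$. A trajectory at distance $|t|$ from the separatrix reaches $\Delta=0$ at $s=\frac12\ln(1/|t|)+O(1)$. Along it $d\ln u/ds=-1+O(\delta,\Delta)$, and the correction has a bounded integral. The exponent $1/2$ is thus unchanged.

*Case $\nu>1$.* The transition is at $c=0$, so $\Delta_c=\delta_0+|\epsilon|$ and $P=\delta_0r^2+|\epsilon|r+t$. This gives the last row of Table I and Eq. (11). At $t=0$ the flow tends to $\delta=0$, $\Delta=|\epsilon|$, where $z=1-d\ln u/dl=\nu$. For $\delta_0<0$ and $c<0$, we have $\Delta<|\epsilon|$ along the whole trajectory. The metallic region below $K^*$ is therefore within the range of the expansion.

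## F. Speckle disorder and comparison with the exact expansion

A speckle is $W=C(|\mathcal E|^2-\overline{|\mathcal E|^2})$, where the complex Gaussian field $\mathcal E$ has a constant spectral density $n$ for $|k|<k_c/2$. Then $W_0^2=C^2n^2k_c/2\pi$. Let $\mathcal E_\pm$ be the envelopes of the modes near $\pm k_c/2$. They contribute

$$
b=C_\perp\,\mathcal E_+\mathcal E_-^*,\qquad f=C_z\,(|\mathcal E_+|^2+|\mathcal E_-|^2),
$$

with $C_\perp=C_z=C$ initially. We eliminate one shell of $\mathcal E_\pm$ at $K=1$, as in poor man's scaling [15]. Expanding $b\,e^{i\vartheta}$ to first order, and using Eq. (5), the slow fields gain

$$
b:\ \sum_q\frac{2f_{-q}\,b_q}{u|q|},\qquad\qquad f:\ \sum_q\frac{|b_q|^2}{u|q|}.
$$

Each fast amplitude $f_{-q}$ or $b_q$ contains one fast and one slow factor $\mathcal E$. The fast factors can be contracted in two ways. In the first sum, both leave $\mathcal E_+\mathcal E_-^*$. In the second, they leave $|\mathcal E_+|^2$ and $|\mathcal E_-|^2$. With $\lambda_{\perp,z}=C_{\perp,z}\,n/2\pi u$, and including the dimension of $e^{2i\phi}$, we find

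$$
\frac{d\lambda_\perp}{dl}=(4\lambda_z-\delta)\lambda_\perp,\qquad \frac{d\lambda_z}{dl}=\lambda_\perp^2 .
$$

This is Eq. (12), with $\Delta=2\lambda_\perp^2$ and $\lambda=\lambda_z$.

Reference [6] gives the Lyapunov exponent of a free particle of momentum $\kappa$ as $\sum_j(\epsilon_R/\kappa)^j\gamma_j(\kappa)$, in units where $k_c=2$. Let $\eta=1-\kappa$ and $\ell=\ln(1/|\eta|)$. The leading logarithms at each order in $\eta$ are

$$
\begin{aligned}
\eta>0:&\quad \gamma_2=\tfrac\pi8\eta,\qquad \gamma_3\simeq\tfrac\pi4\eta\ell,\qquad \gamma_4\simeq\tfrac\pi{32}\ell+\tfrac{22\pi}{64}\eta\ell^2,\\
\eta<0:&\quad \gamma_2=\gamma_3=0,\qquad \gamma_4\simeq\tfrac\pi{32}\ell+\tfrac{4\pi}{64}\eta\ell^2 .
\end{aligned}
$$

In these units $u=2$, $W_0^2=\pi\epsilon_R^2$, $\xi_f^{-1}=\pi\epsilon_R^2/2$ and $\lambda(0)=\epsilon_R/4$.

The white noise contributes $D_{\rm eff}/2u^2$ on both sides of the edge. With the logarithm in Eq. (7) cut off by $|\eta|$, this equals $(\pi/32)\,\epsilon_R^4\ell$, which is the first term of $\gamma_4$.

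The colored noise contributes only for $\eta>0$. By Eq. (12), it multiplies the Born term by

$$
\frac{\Delta(\ell)}{\Delta_0}=1+2\epsilon_R\ell+\frac94\epsilon_R^2\ell^2+\dots
$$

At third order this gives $(\pi/4)\eta\ell$, which is $\gamma_3$. At fourth order it gives $(18\pi/64)\eta\ell^2$, which is the difference between the two expressions for $\gamma_4$.

## References

[1] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[3] Z. Ristivojevic, A. Petković, P. Le Doussal, and T. Giamarchi, Phys. Rev. Lett. **109**, 026402 (2012).

[4] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[5] L. Sanchez-Palencia et al., Phys. Rev. Lett. **98**, 210401 (2007); J. Billy et al., Nature **453**, 891 (2008).

[6] P. Lugan et al., Phys. Rev. A **80**, 023605 (2009), Eqs. (8), (12), (13) and Appendix.

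[7] E. Gurevich and O. Kenneth, Phys. Rev. A **79**, 063617 (2009).

[8] J. Vidal, D. Mouhanna, and T. Giamarchi, Phys. Rev. B **65**, 014201 (2001).

[9] P. J. D. Crowley, C. R. Laumann, and S. Gopalakrishnan, arXiv:1809.04595.

[10] G. Morpurgo, L. Sanchez-Palencia, and T. Giamarchi, Phys. Rev. Lett. **136**, 096504 (2026). Our comparisons and equation numbers refer to arXiv:2507.11308.

[11] H. J. Schulz, Phys. Rev. B **22**, 5274 (1980).

[12] M. Gonçalves et al., arXiv:2304.09197; T. J. Vongkovit et al., arXiv:2404.05711.

[13] T. Louvet, D. Carpentier, and A. A. Fedorenko, arXiv:1609.08368; see also A. A. Fedorenko, D. Carpentier, and E. Orignac, arXiv:1112.2743.

[14] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[15] P. W. Anderson, J. Phys. C **3**, 2436 (1970).
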